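\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\sgn}{sgn}

\title{A Clausen-Type Formula for Macdonald Polynomials\\ and the Factorisation of Twisted Trinions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
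\maketitle

\begin{abstract}
Beem and Peelaers conjectured that the twisted $\mathrm{A}_{2n}$ trinion with one full and two minimal punctures consists of two copies of the Argyres--Douglas theory $D_2[\mathrm{SU}(2n+1)]$. We prove the resulting factorisation of its Macdonald index for all $n$ and independent $q$ and $t$. The index, a sum of Macdonald polynomials over self-dual weights, is the square of an explicit positive series of $q$-Whittaker polynomials. This series specialises to both the Schur index and the Higgs branch Hilbert series of $D_2[\mathrm{SU}(2n+1)]$.

\medskip\noindent
\emph{Key words:} Argyres--Douglas theories; Clausen's formula; Macdonald index; Macdonald polynomials; $q$-Whittaker polynomials; vanishing integrals

\smallskip\noindent
\emph{2020 Mathematics Subject Classification:} 05E05; 33D52; 33D67; 81T60
\end{abstract}

\section{Product trinions}\label{Sec_intro}

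Let $\mathfrak{g}$ be a simply-laced simple Lie algebra. Gaiotto's construction \cite{Gaiotto12} attaches a four-dimensional superconformal field theory, known as a trinion, to $\mathfrak{g}$ and a sphere with three punctures. Each puncture is labelled by a nilpotent orbit and may be twisted by a diagram automorphism. The Macdonald index of a trinion is a power series in $q$ and $t$. Following \cite{GRRY13,LPR14,MST13}, it is given by a sum over dominant weights whose summand is a product of three Macdonald polynomials divided by a fourth. Some trinions are believed to be products of two simpler theories, see, e.g., \cite{DEY17}. Their index must then factorise, although the form of the sum gives no hint of this.

A striking infinite family of examples was proposed by Beem and Peelaers \cite[Sections~3.5 and~6.1]{BP20}. Fix a positive integer $n$, and let $N:=2n+1$ and $x:=(x_1,\dots,x_N)$. Write $P_+(n)$ for the set of partitions with at most $n$ parts, and for $\la\in P_+(n)$ define the self-dual weight
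\[
\tilde{\la}:=(\la_1,\dots,\la_n,0,-\la_n,\dots,-\la_1).
\]
Let $P_\mu(x;q,t)$ be the Macdonald polynomials for $\mathrm{GL}(N)$ and $P^{\mathrm{C}_n}_\la$ those of type $\mathrm{C}_n$ (see Section~\ref{Sec_prelim}). With $(a;q)_k:=\prod_{0\leq j<k}(1-aq^j)$, set
\[
\Theta:=\prod_{1\leq i\neq j\leq N}(tx_i/x_j;q)_\infty .
\]
By \cite[equation~(2.9)]{BP20}, the $\mathrm{A}_{2n}$ trinion with one full untwisted puncture and two minimal (that is, principal) twisted punctures has Macdonald index
\begin{equation}\label{Eq_index}
\cI_n(x;q,t):=\frac{\prod_{i=2}^{N}(t^i;q)_\infty}{(t;q)_\infty^{2n}\,\Theta\prod_{i=1}^n(t^{2i};q)^2_\infty}
\sum_{\la\in P_+(n)}\frac{P^{\mathrm{C}_n}_\la(t^{n-1/2},\dots,t^{1/2})^2}{\|P^{\mathrm{C}_n}_\la\|^2}\,
\frac{P_{\tilde\la}(x;q,t)}{P_{\tilde\la}(t^n,\dots,t^{-n};q,t)} .
\end{equation}
Beem and Peelaers conjectured that this trinion is a product of two copies of the Argyres--Douglas theory $D_2[\mathrm{SU}(N)]$. This was unexpected, because such theories were thought to require irregular punctures. For subsequent work on the twisted $\mathrm{A}_{2n}$ series we refer to \cite{BGM20,DE24}.

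Two specialisations of the Macdonald index of $D_2[\mathrm{SU}(N)]$ are well known. For $t=q$ it is the Schur index, which is the character of the simple affine vertex algebra $L_{-N/2}(\mathfrak{sl}_N)$ \cite{KW17,SXY17},
\begin{equation}\label{Eq_Schur-index}
\frac{1}{(q;q^2)_\infty^{2n}}\prod_{i\neq j}\frac{1}{(qx_i/x_j;q^2)_\infty}.
\end{equation}
For $q=0$ it is the Hilbert series of the Higgs branch, the variety of $N\times N$ matrices of square zero (see, e.g., \cite{BGM20}),
\begin{equation}\label{Eq_Hilbert}
\sum_{\la\in P_+(n)}t^{\abs{\la}}s_{\tilde\la}(x),
\end{equation}
where $s_\mu$ is a Schur function. The conjecture therefore poses the following problem: show that \eqref{Eq_index} is the square of a series that has characters as its coefficients and specialises to \eqref{Eq_Schur-index} and \eqref{Eq_Hilbert}.

For $t=q$ this amounts to a classical identity.

\begin{Proposition}\label{Prop_KWZ}
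We have
\begin{equation}\label{Eq_KWZ}
\sum_{\la\in P_+(n)}\frac{q^{\abs{\la}}s_{\tilde\la}(x)}{\prod_{i=1}^n\big(1-q^{2(\la_i+n-i+1)}\big)}
=\frac{(q^2;q^2)_\infty^{2n}}{(q;q^2)_\infty^{2n}}\prod_{i\neq j}\frac{(q^2x_i/x_j;q^2)_\infty}{(qx_i/x_j;q^2)_\infty}.
\end{equation}
\end{Proposition}

This is a form of the denominator identity for the strange series of affine Lie superalgebras, conjectured by Kac and Wakimoto \cite{KW94} and proved by Zagier \cite{Zagier00}; see also \cite{Rosengren07}. At $x=(1,\dots,1)$ it counts representations by $4n(n+1)$ triangular numbers. Its proof depends on the fact that both sides are, up to a Vandermonde product, elliptic functions. That structure is lost for $t\neq q$, where to our knowledge the factorisation has only been tested in low rank.

Let $W_\mu(x;q):=P_\mu(x;q,0)$ be a $q$-Whittaker polynomial, and define
\begin{equation}\label{Eq_Psi}
\Psi=\Psi(x;q,t):=\sum_{\la\in P_+(n)}\psi_\la\,W_{\tilde\la}(x;q),\qquad
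\psi_\la:=\frac{t^{\abs{\la}}}{\prod_{i=1}^n(q;q)_{\la_i-\la_{i+1}}},
\end{equation}
where $\la_{n+1}:=0$. Further let $\delta:=(n,\dots,2,1)$, let $\Phi$ consist of the vectors $\epsilon_i$ and $\epsilon_i\pm\epsilon_j$ ($i<j$) in $\Z^n$, and set
\begin{equation}\label{Eq_N}
\cN_\la:=\prod_{\alpha\in\Phi}
\frac{(t^{\delta\cdot\alpha+1},qt^{\delta\cdot\alpha-1};q)_{\la\cdot\alpha}}{(t^{\delta\cdot\alpha},qt^{\delta\cdot\alpha};q)_{\la\cdot\alpha}},
\end{equation}
where $(a,b;q)_k:=(a;q)_k(b;q)_k$. Our main result solves the above problem in every rank.

\begin{Theorem}\label{Thm_main}
For all $n\geq 1$ we have $\cI_n(x;q,t)=\Psi(x;q,t)^2$. Explicitly,
\begin{multline}\label{Eq_main}
\Bigg(\sum_{\la\in P_+(n)}\frac{t^{\abs{\la}}\,W_{\tilde\la}(x;q)}{\prod_{i=1}^n(q;q)_{\la_i-\la_{i+1}}}\Bigg)^{2}\\
=\frac{1}{(t;q)^{2n}_\infty\,\Theta}\prod_{i=1}^n\frac{(t^{2i+1};q)_\infty}{(qt^{2i-1};q)_\infty}
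\sum_{\la\in P_+(n)}\frac{t^{\abs{\la}}}{\cN_\la}\prod_{i=1}^n\frac{(t^{2\delta_i};q)_{2\la_i}}{(t^{2\delta_i+1};q)_{2\la_i}}\,P_{\tilde\la}(x;q,t).
\end{multline}
\end{Theorem}

Clausen's formula writes the square of a ${}_2F_1$ series as a ${}_3F_2$ series. In the same way, \eqref{Eq_main} writes the square of one series with factorised coefficients as another.

\begin{Corollary}\label{Cor_root}
The unique square root of $\cI_n(x;q,t)$ with constant term $1$ is a power series in $q$ and $t$ whose coefficients are characters of $\mathrm{SU}(N)$. It equals \eqref{Eq_Schur-index} for $t=q$ and \eqref{Eq_Hilbert} for $q=0$.
\end{Corollary}

Thus \eqref{Eq_Psi} is a closed formula for the Macdonald index of $D_2[\mathrm{SU}(N)]$ in the realisation of Beem and Peelaers. There are other proposals for computing this index, using irregular punctures \cite{BN16}, filtered vertex algebras \cite{Song17} or arc spaces \cite{KLS26a,KLS26b}. We do not prove that these agree with \eqref{Eq_Psi} beyond the two specialisations in Corollary~\ref{Cor_root}; see Section~\ref{Sec_open}.

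For our next two corollaries, let
\[
\langle f\rangle:=\frac{(q;q)_\infty^{2n}}{N!}\CT\bigg(f(x)\prod_{i\neq j}(x_i/x_j;q)_\infty\bigg),
\]
where $\CT$ is the constant term in $x$. Rains and Vazirani \cite{RV07} found densities against which $P_\mu$ integrates to zero unless $\mu$ is self-dual. Those densities are infinite products. Theorem~\ref{Thm_main} gives a vanishing integral of the same kind whose density contains the square of a series.

\begin{Corollary}\label{Cor_vanishing}
The integral $\langle P_\mu\Psi^2\rangle$ vanishes unless $\mu=\tilde\la$ for some $\la\in P_+(n)$, and
\[
\big\langle P_{\tilde\la}\Psi^2\big\rangle
=\frac{t^{\abs{\la}}\cN_\la}{(t^2;t^2)_n}\prod_{i=1}^n\frac{(qt^{2\delta_i-1};q)_{2\la_i}}{(qt^{2\delta_i};q)_{2\la_i}} .
\]
\end{Corollary}

Gauging the diagonal $\mathrm{SU}(N)$ of four copies of $D_2[\mathrm{SU}(N)]$ gives the theory $\widehat{D}_4(\mathrm{SU}(N))$. Kang, Lawrie and Song \cite{KLS21} expressed its Schur index in terms of MacMahon's generalised sum-of-divisors function. Their formula is the case $t=q$ of the following evaluation.

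\begin{Corollary}\label{Cor_D4}
We have
\[
(t;q)_\infty^{2n}\big\langle\Theta\,\Psi^4\big\rangle
=\sum_{\la\in P_+(n)}\prod_{i=1}^n\frac{t^{2\la_i}}{1-q^{2\la_i}t^{2\delta_i}}\,
\frac{(q^{2\la_i}t^{2\delta_i+1};q)_\infty}{(q^{2\la_i+1}t^{2\delta_i-1};q)_\infty}.
\]
\end{Corollary}

Section~\ref{Sec_prelim} collects the background on Macdonald polynomials, and the next two sections contain the new ingredients. In Section~\ref{Sec_linear} we show that $\Psi$ satisfies $N$ linear $q$-difference equations, and we compute how its contiguous series fail to satisfy them (Theorem~\ref{Thm_linear}). In Section~\ref{Sec_bilinear} a residue calculation turns these linear equations into equations for Macdonald operators acting on products of two such series (Theorem~\ref{Thm_bilinear}). These determine the Macdonald expansion of $\Theta\Psi^2$, which is computed in Section~\ref{Sec_proof}. Some open problems are discussed in Section~\ref{Sec_open}.

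\section{Preliminaries}\label{Sec_prelim}

\subsection{Weights and power series}

Let $P(N):=\{\mu\in\Z^N\colon \mu_1\geq\dots\geq\mu_N\}$, and for $\mu\in\Z^N$ let $\mu^*:=(-\mu_N,\dots,-\mu_1)$. Then $\mu\in P(N)$ satisfies $\mu=\mu^*$ if and only if $\mu=\tilde\la$ for some $\la\in P_+(n)$. Throughout,
\[
\gamma:=t/q,\qquad e_1:=x_1+\dots+x_N,\qquad e_N:=x_1\cdots x_N,
\]
and $T_i$ is the operator that replaces $x_i$ by $qx_i$.

Let $\F:=\mathbb{Q}(q)$ and $\Lambda:=\F[x_1^{\pm1},\dots,x_N^{\pm1}]^{S_N}$. We work in the ring $\Lambda((t))$ of formal Laurent series, and extend operators and functionals on $\Lambda$ coefficientwise. Both $\Psi$ and $\Theta$ are units in $\Lambda[[t]]$.

\subsection{Macdonald polynomials}

The facts in this subsection can be found in \cite[Chapter~VI]{Macdonald95}. The Macdonald polynomials are defined for all $\mu\in P(N)$ by means of $P_{\mu+(1^N)}=e_NP_\mu$, and they satisfy $P_\mu(x^{-1})=P_{\mu^*}(x)$. They lie in $\Lambda[[t]]$ and reduce at $t=0$ to the basis $\{W_\mu\}$ of $\Lambda$. Hence each element of $\Lambda((t))$ has a unique $t$-adically convergent expansion in the $P_\mu$, with coefficients in $\F((t))$. All operators below may be applied to such expansions term by term.

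For $m\in\Z$ define
\[
\cD_m:=\sum_{i=1}^Nx_i^m\prod_{j\neq i}\frac{1-tx_i/x_j}{1-x_i/x_j}\,T_i,\qquad
\bar\cD_m:=\sum_{i=1}^Nx_i^m\prod_{j\neq i}\frac{1-tx_j/x_i}{1-x_j/x_i}\,T_i^{-1}.
\]
These operators preserve $\Lambda[t]$ and satisfy
\begin{equation}\label{Eq_comm}
[\cD_m,e_1]=(q-1)\cD_{m+1},\qquad [\bar\cD_m,e_1]=(q^{-1}-1)\bar\cD_{m+1}.
\end{equation}
With $s_i(\mu):=q^{\mu_i}t^{n+1-i}$, the eigenvalue equations read
\begin{equation}\label{Eq_eigen}
\cD_0P_\mu=t^n\sum_{i=1}^N s_i(\mu)\,P_\mu,\qquad \bar\cD_0P_\mu=t^n\sum_{i=1}^N s_i(\mu)^{-1}P_\mu .
\end{equation}
The principal specialisation is
\begin{equation}\label{Eq_PS}
P_\mu(t^n,\dots,t^{-n})=\prod_{i<j}t^{-(\mu_i-\mu_j)/2}\frac{(t^{j-i+1};q)_{\mu_i-\mu_j}}{(t^{j-i};q)_{\mu_i-\mu_j}} .
\end{equation}
The normalised polynomials $\phi_\mu:=P_\mu/P_\mu(t^n,\dots,t^{-n})$ obey the Pieri rule
\begin{equation}\label{Eq_Pieri}
e_1\phi_\mu=\sum_{i=1}^NC_i(\mu)\phi_{\mu+\epsilon_i},\qquad
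C_i(\mu):=t^{-n}\prod_{j\neq i}\beta\bigg(\frac{s_i(\mu)}{s_j(\mu)}\bigg),\qquad \beta(z):=\frac{1-tz}{1-z},
\end{equation}
where $C_i(\mu)=0$ if $\mu+\epsilon_i\notin P(N)$. Finally, the orthogonality relations are
\begin{equation}\label{Eq_ortho}
\big\langle P_\mu(x)P_\nu(x^{-1})/\Theta\big\rangle
=\delta_{\mu\nu}\prod_{i=2}^N\frac{(t,qt^{i-1};q)_\infty}{(t^i;q)_\infty}
\prod_{i<j}\frac{(t^{j-i+1},qt^{j-i-1};q)_{\mu_i-\mu_j}}{(t^{j-i},qt^{j-i};q)_{\mu_i-\mu_j}} .
\end{equation}

\subsection{$q$-Whittaker polynomials}

Let $D_m$ and $\bar D_m$ be the values of $\cD_m$ and $\bar\cD_m$ at $t=0$. Thus
\[
D_m=\sum_i x_i^ma_iT_i,\qquad \bar D_m=\sum_i x_i^m\bar a_iT_i^{-1},
\]
where $a_i:=\prod_{j\neq i}(1-x_i/x_j)^{-1}$ and $\bar a_i:=\prod_{j\neq i}(1-x_j/x_i)^{-1}$. These operators appear in the work of Di~Francesco and Kedem on quantum $Q$-systems \cite{DK18}. At $t=0$ the eigenvalue equations and the Pieri rule become
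\begin{equation}\label{Eq_Whittaker}
D_0W_\mu=q^{\mu_N}W_\mu,\qquad \bar D_0W_\mu=q^{-\mu_1}W_\mu,\qquad
e_1W_\mu=\sum_{i=1}^N\big(1-q^{\mu_{i-1}-\mu_i}\big)W_{\mu+\epsilon_i},
\end{equation}
where $q^{\mu_0}:=0$. These formulas hold for any number of variables, odd or even. We need one commutator, which is an instance of the relations of a shifted quantum affine algebra \cite{FT19}.

\begin{Lemma}\label{Lem_commutator}
In $r$ variables, $[D_r,\bar D_1]=(-1)^{r-1}(q-q^{-1})\,x_1\cdots x_r\,(x_1+\dots+x_r)$.
\end{Lemma}

\begin{proof}
For $i\neq j$ the coefficients of $T_iT_j^{-1}$ in $D_r\bar D_1$ and $\bar D_1D_r$ agree, since $a_i\,T_i(\bar a_j)=\bar a_j\,T_j^{-1}(a_i)$. The commutator is therefore multiplication by
\[
\sum_{i=1}^r x_i^{r+1}\big(q\,a_i\,T_i(\bar a_i)-q^{-r}\bar a_i\,T_i^{-1}(a_i)\big).
\]
This is $1-q$ times the sum of the residues at $u=x_i$ and $u=x_i/q$ of
\[
\frac{u^r}{\prod_{j=1}^r(1-u/x_j)(1-x_j/qu)} .
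\]
There are no other finite poles, and the coefficient of $u^{-1}$ in the expansion at infinity is $(-1)^r(1+q^{-1})x_1\cdots x_r(x_1+\dots+x_r)$.
\end{proof}

\subsection{The index}\label{Sec_index}

The polynomials $P^{\mathrm{C}_n}_\la(y_1,\dots,y_n)$ are the monic Macdonald polynomials \cite{Macdonald00} that are orthogonal for the scalar product with norm
\[
\|f\|^2:=\frac{(q;q)^n_\infty}{2^nn!\,(t;q)_\infty^n}\CT\bigg(f(y)^2\prod_{\alpha\in\mathrm{C}_n}\frac{(y^\alpha;q)_\infty}{(ty^\alpha;q)_\infty}\bigg),
\]
where $\alpha$ runs over the roots $\pm2\epsilon_i$ and $\pm\epsilon_i\pm\epsilon_j$. The set $\Phi$ consists of the positive coroots of $\mathrm{C}_n$. Macdonald's norm and evaluation conjectures, proved by Cherednik \cite{Cherednik95a,Cherednik95b}, state in this case that
\begin{gather*}
\|P^{\mathrm{C}_n}_\la\|^2=\cN_\la\prod_{i=1}^n\frac{(qt^{2i-1};q)_\infty}{(t^{2i};q)_\infty},\\
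P^{\mathrm{C}_n}_\la(t^{n-1/2},\dots,t^{1/2})=\cP_\la:=\prod_{\alpha\in\Phi}t^{-\la\cdot\alpha/2}\frac{(t^{\delta\cdot\alpha+1};q)_{\la\cdot\alpha}}{(t^{\delta\cdot\alpha};q)_{\la\cdot\alpha}} .
\end{gather*}
Consequently \eqref{Eq_index} may be written as
\begin{equation}\label{Eq_index2}
\Theta\,\cI_n=\kappa\sum_{\la\in P_+(n)}m_\la\,\phi_{\tilde\la},\qquad
m_\la:=\frac{\cP_\la^2}{\cN_\la},\qquad
\kappa:=\frac{1}{(t;q)_\infty^{2n}}\prod_{i=1}^n\frac{(t^{2i+1};q)_\infty}{(qt^{2i-1};q)_\infty}.
\end{equation}

For $\mu=\tilde\la$, the pairs $(\mu_i-\mu_j,j-i)$ with $i<j$ comprise $(\la\cdot\alpha,\delta\cdot\alpha)$ twice for each $\alpha\in\Phi$, and $(2\la_i,2\delta_i)$ once for each $1\leq i\leq n$. Hence \eqref{Eq_PS} and \eqref{Eq_ortho} give
\begin{subequations}\label{Eq_fold}
\begin{gather}
P_{\tilde\la}(t^n,\dots,t^{-n})=t^{-\abs{\la}}\cP_\la^2\prod_{i=1}^n\frac{(t^{2\delta_i+1};q)_{2\la_i}}{(t^{2\delta_i};q)_{2\la_i}},\label{Eq_fold-a}\\
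\frac{\langle P_{\tilde\la}^2/\Theta\rangle}{\langle1/\Theta\rangle}=\cN_\la^2\prod_{i=1}^n\frac{(t^{2\delta_i+1},qt^{2\delta_i-1};q)_{2\la_i}}{(t^{2\delta_i},qt^{2\delta_i};q)_{2\la_i}}.\label{Eq_fold-b}
\end{gather}
\end{subequations}
By \eqref{Eq_index2} and \eqref{Eq_fold-a}, the right-hand side of \eqref{Eq_main} is equal to $\cI_n$.

\section{Linear difference equations}\label{Sec_linear}

\subsection{Contiguous series}

Let $\omega:=(1^{n+1},0^n)$. For an integer $k\geq0$ define
\[
\Psi_k:=\sum_{\la\in P_+(n)}\psi_\la W_{\tilde\la+k\omega},\qquad
\Xi^{(k)}_m:=\big(D_m-q^k\gamma^m\bar D_m\big)\Psi_k\quad(m\in\Z).
\]
In particular, $\Psi_0=\Psi$.

\begin{Theorem}\label{Thm_linear}
For $k\geq0$ we have $\Xi^{(k)}_m=0$ if $-n\leq m<n$. Moreover,
\begin{subequations}
\begin{gather}
\Xi^{(k)}_n=(-1)^n(q^k-1)e_N\Psi_{k-1},\label{Eq_Xi-n}\\
\Xi^{(0)}_{n+1}=(-t)^n(1-\gamma)\Psi_1,\label{Eq_Xi-0}\\
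\Xi^{(1)}_{n+1}=\frac{(-1)^n}{1+t}\big(q(1-\gamma^2)t^n\Psi_2+(q^2-1)\gamma\,e_1e_N\Psi_0\big),\label{Eq_Xi-1}
\end{gather}
\end{subequations}
where the right-hand side of \eqref{Eq_Xi-n} is zero for $k=0$.
\end{Theorem}

For $k=0$ this includes the $N$ equations $D_m\Psi=\gamma^m\bar D_m\Psi$, $\abs{m}\leq n$. They hold because, in the $q$-Whittaker basis, $D_m$ changes only the last $\abs{m}$ entries of a weight and $\bar D_m$ only the first $\abs{m}$, while $\Psi$ ties the two halves of the weight together. In this respect $\Psi$ resembles the crosscap states of integrable spin chains \cite{CK22}.

\subsection{The quantum torus}

Let $\mathcal{V}$ be the vector space over $\F$ with basis $\{v_\mu\}_{\mu\in\Z^N}$, and embed $\Lambda$ in $\mathcal{V}$ by $W_\mu\mapsto v_\mu$. Define
\[
S_iv_\mu:=v_{\mu+\epsilon_i},\qquad Z_iv_\mu:=q^{\mu_i}v_\mu,
\]
so that $Z_iS_i=qS_iZ_i$. Let $\cA_{[a,b]}$ be the $\F$-algebra generated by the $S_i^{\pm1}$ and $Z_i^{\pm1}$ with $a\leq i\leq b$. Algebras belonging to disjoint intervals commute. An element of $\cA_{[1,N]}$ is determined by its restriction to $\Lambda$, because a Laurent polynomial that vanishes at $(q^{\mu_1},\dots,q^{\mu_N})$ for all $\mu\in P(N)$ is zero.

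Set
\[
h_1:=S_1,\qquad h_i:=S_i(1-Z_{i-1}Z_i^{-1})\quad(2\leq i\leq N),\qquad \partial_X(Y):=\frac{[Y,X]}{q-1}.
\]
By \eqref{Eq_comm} and \eqref{Eq_Whittaker} we may identify
\begin{equation}\label{Eq_torus}
e_1=h_1+\dots+h_N,\quad e_N=S_1\cdots S_N,\quad D_m=\partial_{e_1}^m(Z_N),\quad \bar D_m=(-q\partial_{e_1})^m(Z_1^{-1})
\end{equation}
for $m\geq 0$. We note that $D_m$ and $\bar D_m$ are homogeneous in $Z_1,\dots,Z_N$, of degrees $1$ and $-1$ respectively. A direct calculation shows that
\begin{equation}\label{Eq_basic}
\partial_{h_i}(Z_i)=h_iZ_i=S_i(Z_i-Z_{i-1}),\qquad \partial_{h_{i}}(S_{i-1}Z_{i-1}^{-1})=S_{i-1}S_{i}Z_{i}^{-1}
\end{equation}
for $2\leq i\leq N$.

\begin{Lemma}\label{Lem_local}
We have
\begin{alignat*}{2}
D_m&\in(-1)^mS_{N-m+1}\cdots S_N\,Z_{N-m}+\cA_{[N-m+1,N]}&\qquad&\text{for $0\leq m\leq n$},\\
\bar D_m&\in(-q)^{m-1}S_1\cdots S_m\,Z_m^{-1}+\cA_{[1,m-1]}&&\text{for $1\leq m\leq n$}.
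\end{alignat*}
\end{Lemma}

\begin{proof}
We use induction, starting from $D_0=Z_N$ and $\bar D_1=S_1Z_1^{-1}$. In $D_{m+1}=\sum_j\partial_{h_j}(D_m)$ the terms with $j<N-m$ vanish, and those with $j>N-m$ lie in $\cA_{[N-m,N]}$. Since $h_{N-m}$ commutes with $\cA_{[N-m+1,N]}$, the remaining term is given by the first formula in \eqref{Eq_basic}. In $\bar D_{m+1}=-q\sum_j\partial_{h_j}(\bar D_m)$ the terms with $j>m+1$ vanish, those with $j\leq m$ lie in $\cA_{[1,m]}$, and the remaining term is given by the second formula in \eqref{Eq_basic}.
\end{proof}

We now cut the chain of indices at its midpoint $n+1$. Put
\begin{gather*}
S_+:=S_1\cdots S_{n+1},\qquad S_-:=S_{n+2}\cdots S_N,\qquad w:=S_{n+2}Z_{n+2}^{-1},\\
L:=h_1+\dots+h_n,\qquad R:=S_{n+2}+h_{n+3}+\dots+h_N .
\end{gather*}
Then $e_N=S_+S_-$ and $e_1=L+h_{n+1}+(R-Z_{n+1}w)$. For a central variable $z$ let
\[
A_m(z):=\partial_{R-zw}^m(Z_N)\in\cA_{[n+2,N]}[z],\qquad B_m:=(-q\partial_L)^m(Z_1^{-1})\in\cA_{[1,n]}.
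\]
By Lemma~\ref{Lem_local}, for $0\leq m\leq n$ the operator $D_m$ commutes with $L$, and $\bar D_m$ commutes with $R-Z_{n+1}w$. Both commute with $h_{n+1}$ if $m<n$. For $m=n$ their commutators with $h_{n+1}$ follow from \eqref{Eq_basic}. Hence
\begin{subequations}\label{Eq_cut}
\begin{gather}
D_m=A_m(Z_{n+1}),\qquad \bar D_m=B_m\qquad(0\leq m\leq n),\label{Eq_cut-a}\\
D_{n+1}=A_{n+1}(Z_{n+1})+(-1)^nS_-h_{n+1}Z_{n+1},\qquad \bar D_{n+1}=B_{n+1}+(-q)^nS_+Z_{n+1}^{-1}.\label{Eq_cut-b}
\end{gather}
\end{subequations}

\begin{Lemma}\label{Lem_A}
For $m<n$ the polynomial $A_m(z)$ is independent of $z$. Furthermore,
\[
A_n(z)=A_n(0)+(-1)^nzS_-,\qquad A_{n+1}(q)-A_{n+1}(1)=(-1)^n(q-q^{-1})S_-(R-w).
\]
\end{Lemma}

\begin{proof}
The claims for $m\leq n$ follow from Lemma~\ref{Lem_local} and \eqref{Eq_cut-a}. Next observe that $\cA_{[n+2,N]}$ is the quantum torus for $n$ variables. In it, $R$, $S_-$, $A_n(0)$ and $w$ play the roles of $e_1$, $e_n$, $D_n$ and $\bar D_1$. Lemma~\ref{Lem_commutator} with $r=n$ thus gives
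\[
\partial_w\big(A_n(0)\big)=(-1)^{n-1}(1+q^{-1})S_-R .
\]
Since also $\partial_R(S_-)=0$ and $\partial_w(S_-)=q^{-1}S_-w$, applying $\partial_{R-zw}$ to $A_n(z)$ yields
\[
A_{n+1}(z)=A_{n+1}(0)+(-1)^nS_-\big((1+q^{-1})zR-q^{-1}z^2w\big).
\]
The last claim follows by subtracting the values at $z=q$ and $z=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{Thm_linear}}

From the definitions, $\Psi_k=S_+^k\Psi$ and $Z_{n+1}\Psi_k=q^k\Psi_k$. We need three more relations.

\begin{Lemma}\label{Lem_cross}
We have
\[
Z_N\Psi=Z_1^{-1}\Psi,\qquad (R-w)\Psi=tL\Psi,\qquad S_-h_{n+1}\Psi_k=t^n\Psi_{k+1}.
\]
\end{Lemma}

\begin{proof}
The first relation holds because $\Psi$ is supported on self-dual weights. For the second it suffices to show that $h_{N+1-i}\Psi=t\,h_i\Psi$ for $1\leq i\leq n$. Both sides are linear combinations of the vectors $v_{\tilde\la+\epsilon_i}=v_{\tilde\nu+\epsilon_{N+1-i}}$, where $\la$ and $\nu=\la+\epsilon_i$ are in $P_+(n)$. The respective coefficients are
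\[
(1-q^{\nu_i-\nu_{i+1}})\psi_\nu\qquad\text{and}\qquad t(1-q^{\la_{i-1}-\la_i})\psi_\la,
\]
with $q^{\la_0}:=0$, and these are equal by \eqref{Eq_Psi}.

For the third relation, $h_{n+1}v_{\tilde\la+k\omega}=(1-q^{\la_n})v_{\tilde\la+k\omega+\epsilon_{n+1}}$ vanishes unless $\la=\nu+(1^n)$ with $\nu\in P_+(n)$. In that case $(1-q^{\la_n})\psi_\la=t^n\psi_\nu$ and $S_-v_{\tilde\la+k\omega+\epsilon_{n+1}}=v_{\tilde\nu+(k+1)\omega}$.
\end{proof}

Suppose that $a,b\in\cA_{[n+2,N]}$ and $a',b'\in\cA_{[1,n]}[t]$ satisfy $a\Psi=a'\Psi$ and $b\Psi=b'\Psi$. Then $ab\Psi=b'a'\Psi$, and therefore $[a,b]\Psi=-[a',b']\Psi$. By induction, the first two relations of Lemma~\ref{Lem_cross} imply that $A_m(1)\Psi=\gamma^mB_m\Psi$ for all $m\geq0$. Since $A_m(1)$ commutes with $S_+$ and $B_mS_+=q^{-1}S_+B_m$, it follows that
\begin{equation}\label{Eq_AB}
A_m(1)\Psi_k=q^k\gamma^mB_m\Psi_k\qquad(k,m\geq0).
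\end{equation}
Together with \eqref{Eq_cut-a} this gives
\[
\Xi^{(k)}_m=\big(A_m(q^k)-A_m(1)\big)\Psi_k\qquad(0\leq m\leq n).
\]
By Lemma~\ref{Lem_A} this vanishes for $m<n$. For $m=n$ it is \eqref{Eq_Xi-n}, because $S_-\Psi_k=e_N\Psi_{k-1}$ when $k\geq1$.

For negative indices we use the involution $\iota\colon v_\mu\mapsto v_{\mu^*}$. It fixes $\Psi$ and acts on $\Lambda$ by inverting the variables, so that $D_{-m}=\iota\bar D_m\iota$ and $\bar D_{-m}=\iota D_m\iota$. Let $1\leq m\leq n$. Applying $\iota$ to $\Xi^{(0)}_m=0$ gives $\Xi^{(0)}_{-m}=0$. Conjugation by $\iota$ maps $S_i$ to $S_{N+1-i}^{-1}$ and $Z_i$ to $Z_{N+1-i}^{-1}$. By Lemma~\ref{Lem_local}, $D_{-m}$ therefore lies in $\cA_{[n+2,N]}$, while $\bar D_{-m}$ lies in $\cA_{[1,n+1]}$ and has degree $-1$ in the $Z_i$. Thus $D_{-m}S_+=S_+D_{-m}$ and $\bar D_{-m}S_+=q^{-1}S_+\bar D_{-m}$, so that $\Xi^{(k)}_{-m}=S_+^k\,\Xi^{(0)}_{-m}=0$.

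It remains to treat $m=n+1$. By \eqref{Eq_cut-b}, \eqref{Eq_AB} and the third relation of Lemma~\ref{Lem_cross},
\[
\Xi^{(k)}_{n+1}=\big(A_{n+1}(q^k)-A_{n+1}(1)\big)\Psi_k+(-t)^n(q^k-\gamma)\Psi_{k+1}.
\]
For $k=0$ this is \eqref{Eq_Xi-0}. For $k=1$, Lemma~\ref{Lem_A} shows that the first term on the right equals $(-1)^n(q-q^{-1})e_N(R-w)\Psi$. By Lemma~\ref{Lem_cross},
\[
e_1\Psi=(1+t^{-1})(R-w)\Psi+h_{n+1}\Psi\qquad\text{and}\qquad e_Nh_{n+1}\Psi=t^n\Psi_2 .
\]
Hence
\[
\Xi^{(1)}_{n+1}=(-1)^n\frac{(q-q^{-1})t}{1+t}\big(e_1e_N\Psi-t^n\Psi_2\big)+(-t)^n(q-\gamma)\Psi_2 .
\]
Since $(q-\gamma)(1+t)-(q-q^{-1})t=q(1-\gamma^2)$, this is \eqref{Eq_Xi-1}. \qed

\section{Bilinear identities}\label{Sec_bilinear}

So far $t$ has only entered through the series $\Psi_k$ and the scalar $\gamma$. We now show that Macdonald's operators, with their full dependence on $t$, act in a simple way on products of two such series. Define
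\begin{gather*}
E_m:=t^{-n}\big(\cD_m-\gamma^m\bar\cD_m\big),\\
H:=\Theta\Psi_0^2,\qquad U:=t^n\Theta\Psi_1^2/e_N,\qquad V:=t^n\Theta\Psi_0\Psi_2/e_N .
\end{gather*}

\begin{Theorem}\label{Thm_bilinear}
The series $H$, $U$ and $V$ satisfy
\begin{subequations}
\begin{gather}
E_0H=0,\label{Eq_B0}\\
E_1H=(1-\gamma)U,\label{Eq_B1}\\
E_0V=(q-q^{-1})U,\label{Eq_B2}\\
(1+t)E_0U=(q-1)\big(2(1+\gamma)V-(1-q^{-1})(1-t)e_1H\big).\label{Eq_B3}
\end{gather}
\end{subequations}
\end{Theorem}

For the proof we introduce two rational functions of $u$ over the field $\F(x)((t))$:
\[
G_k(u):=\sum_{i=1}^N\bigg(\frac{a_i\,T_i\Psi_k}{1-x_i/u}-q^k\frac{\bar a_i\,T_i^{-1}\Psi_k}{1-\gamma x_i/u}\bigg),\qquad
\Delta(u):=\prod_{j=1}^N(1-u/x_j)(1-\gamma x_j/u).
\]
The Laurent polynomial $\Delta(u)G_k(u)$ is an analogue of Nekrasov's $qq$-characters \cite{Nekrasov16}. The expansion of $G_k$ at infinity is $\sum_{m\geq0}\Xi^{(k)}_mu^{-m}$, and its expansion at zero is $-\sum_{m\geq1}\Xi^{(k)}_{-m}u^m$. Theorem~\ref{Thm_linear} thus says that
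\begin{equation}\label{Eq_G}
G_k(u)=\begin{cases}\Xi^{(k)}_nu^{-n}+\Xi^{(k)}_{n+1}u^{-n-1}+O(u^{-n-2})&\text{at $u=\infty$},\\ O(u^{n+1})&\text{at $u=0$}.\end{cases}
\end{equation}
Below, $[u^a]$ extracts a coefficient from the expansion at infinity.

\begin{Lemma}\label{Lem_residue}
Let $k,l,m\geq0$ with $k+l=2p$ even. Then
\begin{equation}\label{Eq_residue}
(1-\gamma)q^pt^ne_N^{p+1}E_m\big(\Theta\Psi_k\Psi_l/e_N^p\big)
=\Theta\,[u^{-m-N}]\bigg(G_k(u)G_l(u)\prod_{j=1}^N(1-x_j/u)(1-\gamma x_j/u)\bigg).
\end{equation}
\end{Lemma}

\begin{proof}
We have
\[
\frac{T_i\Theta}{\Theta}=\prod_{j\neq i}\frac{1-\gamma x_j/x_i}{1-tx_i/x_j},\qquad
\frac{T_i^{-1}\Theta}{\Theta}=\prod_{j\neq i}\frac{1-\gamma x_i/x_j}{1-tx_j/x_i},
\]
and hence
\begin{equation}\label{Eq_conj}
\Theta^{-1}\cD_m\Theta=\sum_ix_i^m\prod_{j\neq i}\frac{1-\gamma x_j/x_i}{1-x_i/x_j}\,T_i,\qquad
\Theta^{-1}\bar\cD_m\Theta=\sum_ix_i^m\prod_{j\neq i}\frac{1-\gamma x_i/x_j}{1-x_j/x_i}\,T_i^{-1}.
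\end{equation}

Consider $u^{m-1}\Delta(u)G_k(u)G_l(u)$. It is regular at $u=0$, by \eqref{Eq_G} and $\Delta(u)=O(u^{-2n-1})$. At $u=x_i$ and $u=\gamma x_i$ the function $\Delta$ has a simple zero, while $G_k$ and $G_l$ have at most simple poles. The product thus has at most simple poles there, with respective residues
\[
-(1-\gamma)x_i^m\prod_{j\neq i}\frac{1-\gamma x_j/x_i}{1-x_i/x_j}\,T_i(\Psi_k\Psi_l)
\]
and
\[
(1-\gamma)q^{2p}\gamma^mx_i^m\prod_{j\neq i}\frac{1-\gamma x_i/x_j}{1-x_j/x_i}\,T_i^{-1}(\Psi_k\Psi_l).
\]
By \eqref{Eq_conj} and the residue theorem,
\[
-(1-\gamma)\Theta^{-1}\big(\cD_m-q^{2p}\gamma^m\bar\cD_m\big)(\Theta\Psi_k\Psi_l)=[u^{-m}]\,\Delta(u)G_k(u)G_l(u).
\]
As operators, $(\cD_m-q^{2p}\gamma^m\bar\cD_m)e_N^p=q^pt^ne_N^pE_m$. Since $N$ is odd, we also have $\Delta(u)=-e_N^{-1}u^N\prod_j(1-x_j/u)(1-\gamma x_j/u)$. This proves \eqref{Eq_residue}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_bilinear}]
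By \eqref{Eq_G}, for $m=0$ the coefficient on the right of \eqref{Eq_residue} is
\begin{equation}\label{Eq_coefficient}
\Xi^{(k)}_n\Xi^{(l)}_{n+1}+\Xi^{(k)}_{n+1}\Xi^{(l)}_n-(1+\gamma)e_1\Xi^{(k)}_n\Xi^{(l)}_n .
\end{equation}
We evaluate this using Theorem~\ref{Thm_linear}. For $k=l=0$ it vanishes because $\Xi^{(0)}_n=0$, which gives \eqref{Eq_B0}. For $(k,l)=(0,2)$ it equals $t^n(1-\gamma)(q^2-1)e_N\Psi_1^2$, which gives \eqref{Eq_B2}. For $k=l=1$ it equals
\[
\frac{2(q-1)q(1-\gamma^2)}{1+t}\,t^ne_N\Psi_0\Psi_2+(q-1)^2\bigg(\frac{2(q+1)\gamma}{1+t}-1-\gamma\bigg)e_1e_N^2\Psi_0^2 .
\]
The expression in large brackets is $-(1-\gamma)(1-t)/(1+t)$, and \eqref{Eq_B3} follows. Finally, for $m=1$ and $k=l=0$ the coefficient on the right of \eqref{Eq_residue} is $\big(\Xi^{(0)}_{n+1}\big)^2=t^{2n}(1-\gamma)^2\Psi_1^2$. This gives \eqref{Eq_B1}.
\end{proof}

\section{Proof of Theorem~\ref{Thm_main} and its corollaries}\label{Sec_proof}

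\subsection{Proof of Theorem~\ref{Thm_main}}

By \eqref{Eq_index2} we must show that $H=\kappa\sum_\la m_\la\phi_{\tilde\la}$. We determine in turn the support of the expansion of $H$, the ratios of its coefficients, and its first coefficient.

By \eqref{Eq_eigen}, $\phi_\mu$ is an eigenfunction of $E_0$ with eigenvalue
\begin{equation}\label{Eq_E0}
\sum_{j=1}^N\big(s_j(\mu)-s_j(\mu)^{-1}\big)=\sum_{j=1}^Nt^{n+1-j}\big(q^{\mu_j}-q^{\mu^*_j}\big).
\end{equation}
This vanishes if and only if $\mu=\mu^*$. Equation \eqref{Eq_B0} therefore implies that
\[
H=\sum_{\la\in P_+(n)}c_\la\phi_{\tilde\la}
\]
for certain $c_\la\in\F((t))$.

Fix $\la\in P_+(n)$ and $1\leq i\leq n$ such that $\nu:=\la+\epsilon_i\in P_+(n)$. Write $i':=N+1-i$ and
\[
\mu:=\tilde\la+\epsilon_i=\tilde\nu+\epsilon_{i'},\qquad a:=s_i(\tilde\la)=q^{\la_i}t^{\delta_i},\qquad b:=s_{i'}(\tilde\nu)=\frac{1}{qa}.
\]
Then $q^{-1}=ab$ and $\gamma=tab$, and the eigenvalue \eqref{Eq_E0} at $\mu$ equals $(q-1)(a+b)$. We compare coefficients of $\phi_\mu$ in the remaining equations of Theorem~\ref{Thm_bilinear}.

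The weight $\mu-\epsilon_j$ is self-dual only for $j=i$ and $j=i'$. By \eqref{Eq_Pieri}, the coefficient of $\phi_\mu$ in $e_1H$ is thus $X+Y$, where
\[
X:=c_\la C_i(\tilde\la),\qquad Y:=c_\nu C_{i'}(\tilde\nu).
\]
From \eqref{Eq_comm}, \eqref{Eq_eigen} and \eqref{Eq_Pieri} we get, for any $\eta\in P(N)$,
\[
E_1\phi_\eta=\sum_{j=1}^N\big(s_j(\eta)-\gamma/s_j(\eta)\big)C_j(\eta)\phi_{\eta+\epsilon_j}.
\]
Let $U_\mu$ and $V_\mu$ be the coefficients of $\phi_\mu$ in $U$ and $V$. Then \eqref{Eq_B1}--\eqref{Eq_B3} give
\begin{gather*}
(1-tab)U_\mu=(a-tb)X+(b-ta)Y,\\
(a+b)V_\mu=(1+ab)U_\mu,\\
(1+t)(a+b)U_\mu=2(1+tab)V_\mu-(1-ab)(1-t)(X+Y).
\end{gather*}
Multiply the last equation by $(a+b)(1-tab)$ and use the first two to eliminate $U_\mu$ and $V_\mu$. The result is $f(a,b)X+f(b,a)Y=0$, where
\begin{align*}
f(a,b)&:=\big((1+t)(a+b)^2-2(1+ab)(1+tab)\big)(a-tb)+(1-t)(1-ab)(1-tab)(a+b)\\
&\hphantom{:}=-(1+t)(a-b)(1-a^2)(1-tb^2).
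\end{align*}
The factorisation is verified by comparing the parts of degree $1$, $3$ and $5$ in $(a,b)$. Since $a\neq b$, we conclude that
\begin{equation}\label{Eq_XY}
X/\beta(a^2)=Y/\beta(b^2).
\end{equation}

Write $\sigma_j:=q^{\la_j}t^{\delta_j}$ and
\[
\Pi(z):=\beta(z)\prod_{1\leq j\leq n,\ j\neq i}\beta(z\sigma_j)\beta(z/\sigma_j).
\]
By \eqref{Eq_Pieri}, $C_i(\tilde\la)=t^{-n}\beta(a^2)\Pi(a)$ and $C_{i'}(\tilde\nu)=t^{-n}\beta(b^2)\Pi(b)$. None of the factors is zero, because $\la$ and $\nu$ are partitions. Hence \eqref{Eq_XY} is the recursion
\begin{equation}\label{Eq_recursion}
c_\nu=c_\la\,\Pi(a)/\Pi(b).
\end{equation}

The numbers $m_\la$ satisfy the same recursion. Indeed, $m_\la=\prod_{\alpha\in\Phi}m(\la\cdot\alpha,\delta\cdot\alpha)$, where
\[
m(l,h):=t^{-l}\frac{(qt^h,t^{h+1};q)_l}{(t^h,qt^{h-1};q)_l},\qquad
\frac{m(l+1,h)}{m(l,h)}=\frac{\beta(q^lt^h)}{\beta(q^{-l-1}t^{-h})} .
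\]
In $m_\nu/m_\la$ the vector $\epsilon_i$ thus contributes $\beta(a)/\beta(b)$. For each $j\neq i$, the vector $\epsilon_i+\epsilon_j$ contributes $\beta(a\sigma_j)/\beta(b/\sigma_j)$, and whichever of $\pm(\epsilon_i-\epsilon_j)$ lies in $\Phi$ contributes $\beta(a/\sigma_j)/\beta(b\sigma_j)$. The product of these contributions is $\Pi(a)/\Pi(b)$. Every partition can be built by adding one square at a time, so $c_\la=c_0m_\la$ for all $\la$.

To find $c_0$ we evaluate $\langle\Psi^2\rangle=\langle H/\Theta\rangle$ in two ways. By \eqref{Eq_ortho} it equals $c_0\langle1/\Theta\rangle$. On the other hand, \eqref{Eq_ortho} at $t=0$ gives $\langle W_{\tilde\la}W_{\tilde\nu}\rangle=\delta_{\la\nu}\prod_{i=1}^n(q;q)^2_{\la_i-\la_{i+1}}$. Therefore
\begin{equation}\label{Eq_c0}
c_0\langle1/\Theta\rangle=\sum_{\la\in P_+(n)}t^{2\abs{\la}}=\frac{1}{(t^2;t^2)_n}.
\end{equation}
Using $(t^{2i};q)_\infty=(1-t^{2i})(qt^{2i};q)_\infty$, we obtain
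\[
c_0=\frac{1}{(t^2;t^2)_n}\prod_{i=2}^{2n+1}\frac{(t^i;q)_\infty}{(t,qt^{i-1};q)_\infty}=\kappa,
\]
and the theorem is proved. \qed

\subsection{The corollaries}

Corollaries~\ref{Cor_vanishing} and~\ref{Cor_D4} follow by inserting the expansion \eqref{Eq_main} of $H$ into
\[
\langle P_\mu\Psi^2\rangle=\langle P_\mu H/\Theta\rangle\qquad\text{and}\qquad\langle\Theta\Psi^4\rangle=\langle H^2/\Theta\rangle,
\]
and applying \eqref{Eq_ortho}, \eqref{Eq_fold-b} and \eqref{Eq_c0}.

Corollary~\ref{Cor_root} relies on Proposition~\ref{Prop_KWZ}. That identity is usually stated in a different form, so we include the standard elliptic function argument.

\begin{proof}[Proof of Proposition~\ref{Prop_KWZ}]
Let $0<q<1$, $\theta(z):=(z,q^2/z;q^2)_\infty$ and
\[
\zeta(z):=\sum_{l\geq1}\frac{q^l(z^l-z^{-l})}{1-q^{2l}}=\sum_{k\geq0}\bigg(\frac{q^{2k+1}z}{1-q^{2k+1}z}-\frac{q^{2k+1}/z}{1-q^{2k+1}/z}\bigg).
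\]
The second expression continues $\zeta$ meromorphically to $\mathbb{C}^*$ and shows that $\zeta(q^2z)=\zeta(z)+1$. Multiply \eqref{Eq_KWZ} by $q^{n(n+1)/2}e_N^{-n}\prod_{i<j}(x_i-x_j)$. By Weyl's character formula the two sides become
\begin{gather*}
J_n:=\frac{1}{2^nn!}\sum_{\pi\in S_N}\sgn(\pi)\prod_{i=1}^n\zeta\big(x_{\pi(i)}/x_{\pi(N+1-i)}\big),\\
M_n:=q^{n(n+1)/2}\frac{(q^2;q^2)_\infty^{2n}}{(q;q^2)_\infty^{2n}}\prod_{i=1}^Nx_i^{n+1-i}\prod_{i<j}\frac{\theta(x_j/x_i)}{\theta(qx_j/x_i)} .
\end{gather*}
Both are antisymmetric in $x$ and invariant under $x_1\mapsto q^2x_1$. For $J_n$, the extra terms created by this shift cancel upon exchanging the index paired with $1$ and the unpaired index $\pi(n+1)$. As functions of $x_1$, both have at most simple poles, located at $x_1\in q^{2\Z+1}x_j$. Multiplying by $1-qx_1/x_N$ and setting $x_1=x_N/q$ turns $J_n$ and $M_n$ into $J_{n-1}$ and $M_{n-1}$ in the variables $x_2,\dots,x_{N-1}$. By induction, starting from $J_0=M_0=1$, the difference $J_n-M_n$ has no poles in $x_1$. It is thus independent of $x_1$, and it vanishes by antisymmetry.
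\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor_root}]
By Theorem~\ref{Thm_main} the square root is $\Psi$. The Schur coefficients of $W_\mu$ are Kostka--Foulkes polynomials, which lie in $\Z_{\geq0}[q]$, and $W_\mu(x;0)=s_\mu(x)$, see \cite{Macdonald95}. This proves the first claim and the case $q=0$. By the tableau formula for Macdonald polynomials, both sides of \eqref{Eq_main} lie in $\Z[x_1^{\pm1},\dots,x_N^{\pm1}][[q,t]]$, so we may set $t=q$. Then $\cN_\la=1$ and $P_{\tilde\la}=s_{\tilde\la}$, and the right-hand side of \eqref{Eq_main} becomes the left-hand side of \eqref{Eq_KWZ} divided by $(q;q)_\infty^{2n}\prod_{i\neq j}(qx_i/x_j;q)_\infty$. By Proposition~\ref{Prop_KWZ} this is the square of \eqref{Eq_Schur-index}.
\end{proof}

\section{Open problems}\label{Sec_open}

Beem and Peelaers proposed a second realisation of $D_2[\mathrm{SU}(N)]$, accompanied by $n$ free hypermultiplets \cite[equation~(6.3)]{BP20}; see also \cite[Section~5.1]{BGM20}. It uses the trinion with an untwisted puncture of type $(n+1,n)$, a full twisted puncture and a minimal twisted puncture. In view of Theorem~\ref{Thm_main}, their proposal takes the following explicit form, which we have not been able to prove.

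\begin{Conjecture}
The Macdonald index of this trinion, with fugacities $y_1,\dots,y_n$ for $\mathrm{Sp}(2n)$ and $z$ for $\mathrm{U}(1)$, is
\[
\frac{\Psi(y_1,y_1^{-1},\dots,y_n,y_n^{-1},z;q,t)}{\prod_{i=1}^n(t^{1/2}y_i,t^{1/2}/y_i;q)_\infty}.
\]
\end{Conjecture}

Corollary~\ref{Cor_root} expresses the character of $L_{-N/2}(\mathfrak{sl}_N)$ as a positive sum of $q$-Whittaker polynomials, which are the characters of local Weyl modules for $\mathfrak{sl}_N[z]$. It is natural to ask whether \eqref{Eq_Psi} is the bigraded character of this vertex algebra for the filtration of \cite{Song17}, and whether it is the Hilbert series of the arc spaces of \cite{KLS26a,KLS26b}. Since the case $t=q$ is known, a coefficientwise inequality in either direction would settle the first question.

Finally, in type $\mathrm{A}_{2n-1}$ the corresponding twisted punctures carry a continuous parameter, and a pair of them describes the forked end of a quiver of type $\mathrm{D}$ \cite{CDT15}. It would be interesting to adapt Theorems~\ref{Thm_linear} and~\ref{Thm_bilinear} to an even number of variables. The square in \eqref{Eq_main} should then be replaced by a product of two series with different parameters.

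\end{document}
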